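\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Attainment of the Parisi energy in analog spin systems by control of amplitude heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations show that error variables acting on the amplitudes of analog spins free Ising machines from local minima, but the binary energy that such machines reach has lacked a guarantee. We prove that a noisy network with one error variable per spin cannot be trapped at high analog energy. If the target amplitudes are made deliberately unequal and are updated from earlier outputs, the network approaches the ground-state energy of the Sherrington-Kirkpatrick model to any fixed relative accuracy, in a time independent of the number of spins. The guarantee rests on a deterministic property of the couplings. The same schedule of targets yields a polynomial-time algorithm that cuts a fraction $\frac12+[P_*\cos\frac{\pi}{k+1}-o(1)]/\sqrt d$ of the edges of every regular graph of large degree $d$ and girth at least $2k$, where $P_*\approx0.763$ is the Parisi constant. The previous bound of this form had $2/\pi\approx0.637$ in place of $P_*$.
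\end{abstract}

\maketitle

Hard optimization problems can be written as the search for low energy states of an Ising Hamiltonian $\mathcal H(\boldsymbol\sigma)=-\frac12\sum_{ij}\omega_{ij}\sigma_i\sigma_j$, and many physical systems have been proposed for this search, among them thermal spins \cite{Kirkpatrick}, analog neurons \cite{Hopfield}, and optical oscillators \cite{CIM}. Leleu, Yamamoto, McMahon, and Aihara \cite{Leleu} attached to each analog spin an error variable that drives its squared amplitude toward a common target. They derived the condition under which a local minimum loses stability, argued from the divergence of the flow that other traps can be avoided, and obtained excellent numerical results on Sherrington-Kirkpatrick (SK) and MAX-CUT problems. The scheme was later scaled up \cite{Leleu2021}, but it remains classified as a heuristic \cite{Perspective}. Error variables have been interpreted as Lagrange multipliers \cite{Vadlamani}, and oscillator networks have been related to semidefinite relaxations \cite{Erementchouk}. The evidence that analog machines approach the SK ground-state energy comes from replica calculations, dynamical mean-field theory, and simulations \cite{Yamamura,Zhou}.

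More is known for digital algorithms. The SK ground-state energy per spin tends to $-P_*$, with $P_*\approx0.763166$ \cite{Parisi}. It is approached by message passing \cite{Montanari,Herman} and by Hessian ascent \cite{Subag,JSS} under a hypothesis of full replica symmetry breaking, which Lopatto recently proved \cite{Lopatto}. Message passing gives the same constant for MAX-CUT on regular graphs when both degree and girth tend to infinity \cite{AMS}. At a given girth $2k$, the explicit guarantees are much weaker. Hyperplane rounding yields the constant $\frac2\pi\cos\frac{\pi}{k+1}$ \cite{Carlson,TPM}, and the quantum approximate optimization algorithm (QAOA) exceeds it only at large $k$ \cite{Basso}.

In this Letter, we prove that analog spins with error variables attain $P_*$ on SK problems, and we raise the constant at fixed girth to $P_*\cos\frac{\pi}{k+1}$. Both results use the error variables to impose a prescribed heterogeneity of amplitudes instead of removing it. Spins that are still undecided receive large targets, the network finds the best correlations compatible with these targets, and the outputs are accumulated. Building a binary state from martingale increments is an idea of Refs.~\cite{Subag,Montanari,JSS} and of Brownian rounding \cite{Brownian}. Here the feedback produces the increments, and their analysis needs neither an Onsager correction nor random couplings. All proofs are given in the supplementary material.

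We consider symmetric couplings $\Omega=\{\omega_{ij}\}$ with $\omega_{ii}=0$, targets $a_i\in[0,1]$, and the following dynamics:
\begin{align}
\dd x_i&=\Big[u_ix_i-\kappa x_i^3+\sum_j\omega_{ij}x_j\Big]\dd t+\sqrt{2T}\,\dd W_i,\label{eq:x}\\
\dd e_i&=-\beta(x_i^2-a_i)e_i\,\dd t,\qquad u_i=\ln e_i,\label{eq:e}
\end{align}
where $\kappa$ is the saturation, $T$ the noise strength, and $W_i$ are independent Brownian motions. Equation (\ref{eq:e}) is the error equation of Ref.~\cite{Leleu} with individual targets. Equation (\ref{eq:x}) differs from that work in two ways: it contains noise, and the error variable acts on the gain, as in Ref.~\cite{Kalinin}, rather than on the injection. A \emph{run} has duration $\tau$ and starts from independent values, with $x_i$ standard normal and $u_i$ uniform in $[-1,0]$. The average over the randomness of a run and over $t\in[0,\tau]$ is written $\langle\cdot\rangle$, and $\Gamma=\langle\boldsymbol x\boldsymbol x^\top\rangle$.

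First, we address trapping. A positive divergence in the space of error variables does not exclude attractors, because its sign depends on the coordinates. At fixed target and gain $p<1$, the flow of Ref.~\cite{Leleu} has divergence $N(p-1)-3\sum_ix_i^2<0$ in the variables $(\boldsymbol x,\ln\boldsymbol e)$. What these variables do show is that the feedback preserves volume. Combined with noise, this gives the following bound, where $\|\cdot\|$ is the operator norm.

\textbf{Theorem 1.} \emph{Let $L,\Lambda\ge1$ and $0<\delta<1$. Set $\kappa=T=\delta$ and $\beta\tau=34L^2\delta^{-5}$. There is $\tau_0(L,\Lambda,\delta)$ such that, for $\tau\ge\tau_0$, all $N$, all targets, and all $\Omega$ with $\|\Omega\|\le L$,}
\begin{equation}
\langle\boldsymbol x^\top\Omega\boldsymbol x\rangle\ge\Tr(\Omega X)-7\delta N\label{eq:notrap}
\end{equation}
\emph{for every $X\succeq0$ with $X_{ii}=a_i$ and $\|X\|\le\Lambda$. Moreover,}
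\begin{equation}
\sum_i(\Gamma_{ii}-a_i)^2\le\delta^4N,\quad\sum_i\langle x_i^4\rangle\le\frac{32L^2N}{\delta^2},\label{eq:amp}
\end{equation}
\emph{and $\|\Gamma\|$ is bounded by a function of $L$, $\delta$, and $\tau$ alone.}

No convergence or mixing is assumed, so the bound covers stationary, periodic, and chaotic behavior alike. For example, take $a_i=1$, $\Lambda=N$, and $X=\boldsymbol\sigma\boldsymbol\sigma^\top$ with $\boldsymbol\sigma$ a ground state. The mean analog energy is then at most $\min\mathcal H+\frac72\delta N$, which rules out settling on binary states of higher energy.

Next, we convert low analog energy into low binary energy by modulating the targets in $K$ stages. Let $g^1,\dots,g^K$ be independent standard normal variables and $F(g^1,\dots,g^K)\in[-1,1]$ a readout function with $\E F=0$. Define
\begin{align}
v_n(g^1,\dots,g^{n-1})&=\E[g^nF\mid g^1,\dots,g^{n-1}],\\
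P(F)&=\sum_{n=1}^K\E|v_n|\,(\E v_n^2)^{1/2}.\label{eq:PF}
\end{align}
At stage $n$, spin $i$ holds its earlier outputs $g_i^1,\dots,g_i^{n-1}$, and we write $v_i$ for the value of $v_n$ at these outputs. The targets are set to
\begin{equation}
a_i=\max(v_i^2,\,\nu^2),\label{eq:target}
\end{equation}
with $\nu>0$ a small floor. The network is run $R$ times independently, and the state $\boldsymbol x^{(r)}$ of run $r$ is recorded at a uniformly random time. With fresh standard normal weights $G_1,\dots,G_R$ common to all spins, the new outputs are
\begin{equation}
g_i^n=\sgn(v_i)\frac{\sum_rG_rx_i^{(r)}}{[\sum_r(x_i^{(r)})^2]^{1/2}},\label{eq:out}
\end{equation}
where $\sgn0=1$. After the last stage, the spins $\sigma_i=\pm1$ are drawn independently with means $F(g_i^1,\dots,g_i^K)$.

The simplest choice is $F=\sgn(g^1+\dots+g^K)$. Each spin then keeps a running sum $Y_i$ of its outputs, $v_i^2$ is proportional to $\exp[-Y_i^2/(K-n+1)]$, and finally $\sigma_i=\sgn Y_i$. For $K=1$ the targets are uniform, the readout is hyperplane rounding \cite{GW}, and $P(F)=2/\pi$. As $K\to\infty$ along powers of two, $P(F)$ tends to
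\begin{equation}
P_0=\frac2\pi\int_0^1\frac{\dd t}{(1-t^2)^{1/4}}=0.7627\ldots,\label{eq:P0}
\end{equation}
which is more than $99.9\%$ of $P_*$. Readout functions built from the Parisi solution close the remaining gap.

The property of the couplings that we need concerns short closed walks. We call $\Omega$ \emph{$(k,\eta)$-tree-like} if there is a symmetric matrix $S$, with entries in $[0,\eta]$ and unit row sums, such that
\begin{equation}
|\Tr(D_1\Omega\cdots D_n\Omega)-\mathcal T_S(D_1,\dots,D_n)|\le\eta N\label{eq:tree}
\end{equation}
for all $n\le2k-1$ and all diagonal matrices $D_m$ with entries in $[-1,1]$. Here $\mathcal T_S$ is the sum of the planar pairings of the trace, with weight $S_{ij}$ for each pair $\omega_{ij}\omega_{ji}$ [see eq.~(\ref{s:T})].

\textbf{Theorem 2.} \emph{Let $k\ge2$, $L\ge1$, and $\epsilon>0$. There are $\eta>0$ and parameters $K,F,\nu,R,\kappa,T,\beta,\tau$, depending only on $k,L,\epsilon$, such that for every $N$ and every $(k,\eta)$-tree-like $\Omega$ with $\|\Omega\|\le L$,}
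\begin{equation}
-\frac{\E\mathcal H(\boldsymbol\sigma)}N\ge P_*\cos\frac{\pi}{k+1}-\epsilon.\label{eq:main}
\end{equation}

The expectation is over the machine only, and the total running time $KR\tau$ does not depend on $N$. Large SK matrices are tree-like for every fixed $k$ and $\eta$ with high probability, which gives the following consequence.

\textbf{Corollary.} \emph{Let $\sqrt N\omega_{ij}$, $i<j$, be independent standard normal variables or independent random signs. For each $\epsilon>0$ there are parameters independent of $N$ such that, for all large $N$, $\mathcal H(\boldsymbol\sigma)\le(1-\epsilon)\min\mathcal H$ with probability at least $1-\epsilon$.}

Theorem 2 also applies, with no randomness in the instance, to signed $d$-regular graphs of girth at least $2k$ and large degree whose eigenvalues are $O(\sqrt d)$. In addition, condition (\ref{eq:tree}) is stable under any perturbation of bounded norm whose absolute eigenvalues sum to a small enough multiple of $N$. The same machine therefore handles adversarially modified SK instances, for which message passing has been given separate robust versions \cite{Ivkov}.

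For comparison with the best guarantees on MAX-CUT, the spectral condition must be removed, since an unsigned graph has the eigenvalue $d$. We keep the targets and the readout, and replace the analog runs by correlations given in closed form.

\textbf{Theorem 3.} \emph{Let $k\ge2$ and $\epsilon>0$. For $d\ge d_0(k,\epsilon)$, a randomized polynomial-time algorithm finds, in every $d$-regular graph of girth at least $2k$, a cut whose expected fraction of the edges is at least}
\begin{equation}
\frac12+\frac1{\sqrt d}\Big(P_*\cos\frac{\pi}{k+1}-\epsilon\Big).\label{eq:cut}
\end{equation}

As in Ref.~\cite{Montanari}, real operations and evaluations of the fixed functions $F$ and $v_n$ have unit cost. Table~\ref{tab} compares the constants. The gain over Ref.~\cite{TPM} is a factor $\pi P_*/2\approx1.2$ at every $k$. Local threshold rules reach about $0.34$ and $0.42$ at girths 4 and 6 \cite{Threshold}. Our constant differs from $P_*$ by $O(k^{-2})$, whereas a gap of order $1/k$ is reported numerically for a recent classical rule that outperforms QAOA \cite{Morone}. The bounds of that work for $d=3$ are not improved here.

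\begin{table}[t]
\begin{tabular}{|l|c|c|c|c|c|}\hline
girth at least&4&6&8&10&12\\\hline\hline
QAOA \cite{Basso}&0.303&0.407&0.472&0.515&0.547\\
explicit vectors \cite{TPM}&0.318&0.450&0.515&0.551&0.573\\
Theorem 3&0.381&0.539&0.617&0.660&0.687\\\hline
\end{tabular}
\caption{\label{tab}Constant $C$ in the guaranteed cut fraction $\frac12+C/\sqrt d$ as $d\to\infty$, truncated to three decimals. For girth $2k$, QAOA has depth $k-1$. The last row evaluates eq.~(\ref{eq:cut}), and its digits are the same with $P_0$ in place of $P_*$.}
\end{table}

These results have definite limits. They concern the energy per spin, not exact ground states, and they apply to eqs.~(\ref{eq:x}) and (\ref{eq:e}), not to the noiseless equations of Ref.~\cite{Leleu}. The sizes and degrees required by the proofs are very large, and we report no simulations. On unperturbed SK instances the machine equals the energy of message passing, with no claim of greater speed. Lastly, Ref.~\cite{Lopatto} is used only to pass from $P_0$ to $P_*$: Theorems 2 and 3 with the constant $P_0$ use no spin-glass theory.

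\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{s\arabic{equation}}

\section*{Supplementary material}

Throughout, $c=\cos\frac{\pi}{k+1}$ and $r_i(v)=(\sum_jS_{ij}v_j^2)^{1/2}$. For a family of vectors $p=(p_i)$ we write $\|p\|^2=\sum_i|p_i|^2$. We often use that, for any symmetric matrix $M$,
\begin{equation}
\Big|\sum_{ij}M_{ij}(p_i\cdot p_j-p_i'\cdot p_j')\Big|\le\|M\|\,\|p-p'\|\,(\|p\|+\|p'\|).\label{s:pert}
\end{equation}

\subsection{Entropy production and absence of trapping (proof of Theorem 1)}

Let $z=(x,u)$, $s=\beta\tau$, and $\tau\ge1$. The dynamics is $\dd x=-\nabla U\dd t+\sqrt{2T}\dd W$ and $\dot u_i=\beta(a_i-x_i^2)$, where $\nabla$, $\Delta$, and div act on $x$ only and
\[
U=-\frac12\sum_iu_ix_i^2+\frac\kappa4\sum_ix_i^4-\frac12x^\top\Omega x,\qquad J=\nabla^2U=\diag(3\kappa x_i^2-u_i)-\Omega.
\]
In this section, $C$ denotes constants that depend only on $L$ and $\delta$. They may thus depend on $s$, but not on $\tau$ or $N$.

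\emph{Moments.} We have $u_i\le s$ and $|u_i|\le1+s+\beta\int_0^\tau x_i^2\dd t$. It\^o's formula for powers of $|x|^2$ then shows that the solution does not explode and has all moments bounded on $[0,\tau]$. In particular,
\[
\frac{\dd}{\dd t}\E|x|^2\le2(s+L)\E|x|^2-2\kappa\E\sum_ix_i^4+2NT\le-\kappa\E\sum_ix_i^4+CN.
\]
Using $x_i^4\ge2x_i^2-1$, integrating in time, and inserting the bound on $|u_i|$, we obtain
\begin{equation}
\E|z_\tau|^2\le CN,\qquad\sum_i\langle x_i^4\rangle\le CN.\label{s:crude}
\end{equation}
Also, $U\ge-CN$ along the trajectory, and $\E U(z_0)\le N$.

\emph{Entropy inequality.} The argument is a form of the integral fluctuation theorem \cite{Seifert}. Let $b(z)\in\mathbb R^N$ be smooth with compact support. Let $\mathbb P$ be the law of the trajectory, and $\mathbb Q$ its law when $b$ is added to the drift of $x$. Let $\rho_0$ be the initial density and $\rho_1$ the standard normal density on $\mathbb R^{2N}$.

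For a fixed noise path, the modified map $z_0\mapsto z_\tau$ is injective and smooth on its open domain. Since $\dot u$ does not depend on $u$, its Jacobian is $\exp\int_0^\tau(\operatorname{div}b-\Delta U)\dd t$. A change of variables gives $\E_{\mathbb Q}e^Y\le1$ for
\[
Y=\int_0^\tau(\operatorname{div}b-\Delta U)\dd t+\ln\rho_1(z_\tau)-\ln\rho_0(z_0).
\]
By Jensen's inequality, $\E_{\mathbb P}Y$ is at most the relative entropy of $\mathbb P$ with respect to $\mathbb Q$. By Girsanov's theorem, this equals $\tau\langle|b|^2\rangle/4T$. Hence
\begin{equation}
\tau\Big\langle\operatorname{div}b-\Delta U-\frac{|b|^2}{4T}\Big\rangle\le\E[\ln\rho_0(z_0)-\ln\rho_1(z_\tau)]\le N+\frac12\E|z_\tau|^2\le CN.\label{s:ent}
\end{equation}
Smooth cutoffs and dominated convergence extend eq.~(\ref{s:ent}) to polynomial $b$.

Take $b=2\nabla U-\theta X\nabla U$ with $\theta=4/\Lambda$. Then $\operatorname{div}b=2\Delta U-\theta\Tr(XJ)$. Since $0\preceq\theta X\preceq4I$, we also have $|b|\le2|\nabla U|$. Thus
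\[
\tau\langle\Delta U-|\nabla U|^2/T-\theta\Tr(XJ)\rangle\le CN.
\]
It\^o's formula for $U$, with eq.~(\ref{s:crude}), gives
\[
\tau\langle|\nabla U|^2-T\Delta U\rangle=\E U(z_0)-\E U(z_\tau)+\frac s2\sum_i\langle x_i^2(x_i^2-a_i)\rangle\le CN.
\]
Combining the two bounds shows that the Hessian is almost nonnegative on average:
\begin{equation}
\langle\Tr(XJ)\rangle=\sum_ia_i\langle3\kappa x_i^2-u_i\rangle-\Tr(\Omega X)\ge-C\Lambda N/\tau.\label{s:hess}
\end{equation}

\emph{Energy balance.} In It\^o's formula for $V=|x|^2/2+|u|^2/(2\beta)$, the terms $u_ix_i^2$ cancel:
\[
\frac{\E V_\tau-\E V_0}\tau=\Big\langle\sum_ia_iu_i-\kappa\sum_ix_i^4+x^\top\Omega x\Big\rangle+NT.
\]
The left side is at least $\E|u(\tau)|^2/(2s)-N/(2\tau)-N/(2s)$. We bound $\sum_ia_i\langle u_i\rangle$ by eq.~(\ref{s:hess}) and use $x_i^4-3a_ix_i^2\ge x_i^4/2-9/2$. Choose $\tau_0\ge1$ such that $(C\Lambda+\frac12)/\tau_0\le\delta$. As $\kappa=T=\delta$ and $s\ge1/\delta$, the result is
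\begin{equation}
\langle x^\top\Omega x\rangle\ge\Tr(\Omega X)+\frac\delta2\sum_i\langle x_i^4\rangle+\frac{\E|u(\tau)|^2}{2s}-7\delta N.\label{s:bal}
\end{equation}
This proves eq.~(\ref{eq:notrap}).

Now take $X=\diag(a_i)$, for which $\Tr(\Omega X)=0$, and use $x^\top\Omega x\le\frac\delta4\sum_ix_i^4+L^2N/\delta$. Equation (\ref{s:bal}) gives $\sum_i\langle x_i^4\rangle\le32L^2N/\delta^2$ and $\E|u(\tau)|^2\le16L^2sN/\delta$. The error equation gives $\Gamma_{ii}-a_i=\E[u_i(0)-u_i(\tau)]/s$. Therefore $\sum_i(\Gamma_{ii}-a_i)^2\le34L^2N/(\delta s)=\delta^4N$, which proves eq.~(\ref{eq:amp}).

\emph{Norm of $\Gamma$.} Consider two solutions with the same $u(0)$ whose noise paths differ by a function $h$ with $h(0)=0$ and $\dot h\in L^2$. Denote their differences by $\xi,\psi$ and their midpoints by $\bar x,\bar u$. The gain terms differ by $\bar u_i\xi_i+\bar x_i\psi_i$, while $\dot\psi_i=-2\beta\bar x_i\xi_i$. The cross terms cancel, and the cubic term is monotone, so that
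\[
\frac{\dd}{\dd t}\Big(\frac{|\xi|^2}2+\frac{|\psi|^2}{4\beta}\Big)\le(s+L)|\xi|^2+\sqrt{2T}\,\xi\cdot\dot h.
\]
Hence $x(t)$ is Lipschitz in $(x(0),\dot h)\in\mathbb R^N\times L^2$, with constant $(1+2T\tau)^{1/2}e^{(s+L)\tau}$. Given $u(0)$, it has mean zero by the symmetry $(x,W)\to(-x,-W)$. The Gaussian Poincar\'e inequality \cite{Bogachev}, applied to each linear form in $x(t)$, gives $\|\Gamma\|\le(1+2T\tau)e^{2(s+L)\tau}$. $\square$

\subsection{Energy accumulated by the modulation of target amplitudes}

Write the martingale increments of $F$ as
\[
h_n=\E[F\mid g^1,\dots,g^n]-\E[F\mid g^1,\dots,g^{n-1}]=v_ng^n+h_n^\perp.
\]
As a function of $g^n$, $h_n^\perp$ contains only Hermite polynomials of degree at least two. Note that $|v_n|\le1$. Set
\[
\mathcal R(F)=\sum_n\E(h_n^\perp)^2=\E F^2-\sum_n\E v_n^2.
\]

Equation (\ref{eq:out}) has the form $g_i^n=\sgn(v_i)\,\hat y_i\cdot G$, where the $\hat y_i$ are unit vectors and $G$ is a fresh standard normal vector. The next lemma holds for any such choice of the $\hat y_i$. Bold symbols denote the vectors obtained by evaluating a function at the outputs of each spin.

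\textbf{Lemma 1.} \emph{Let $S$ be symmetric with nonnegative entries and unit row sums. Suppose that at every stage, conditionally on the earlier stages,}
\begin{align}
\E\sum_{ij}\omega_{ij}|v_i||v_j|\,\hat y_i\cdot\hat y_j&\ge2c\sum_i|v_i|r_i(v)-\epsilon_1N,\label{s:A}\\
\E\sum_{ij}(S^2)_{ij}|\hat y_i\cdot\hat y_j|&\le\epsilon_2N.\label{s:B}
\end{align}
\emph{Then}
\begin{equation}
-\frac{\E\mathcal H(\boldsymbol\sigma)}N\ge cP(F)-\frac{K\epsilon_1}2-K(K\epsilon_2)^{1/4}+\frac1{2N}\sum_n\E\,\boldsymbol h_n^{\perp}\cdot\Omega\boldsymbol h_n^\perp.\label{s:read}
\end{equation}

\emph{Proof.} Given the past and the $\hat y_i$, the new outputs are jointly normal, with unit variances and correlations $\pm\hat y_i\cdot\hat y_j$. In particular, $g_i^1,\dots,g_i^K$ are exactly independent standard normal variables for each $i$. We use Mehler's formula: for two standard normal variables with correlation $\rho$, normalized Hermite polynomials of degrees $m$ and $m'$ have inner product $\rho^m\delta_{mm'}$.

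Since $\omega_{ii}=0$ and the $\boldsymbol h_n$ are martingale increments, $-2\E\mathcal H=\sum_n\E\,\boldsymbol h_n\cdot\Omega\boldsymbol h_n$. By Mehler's formula,
\[
\E\,\boldsymbol h_n\cdot\Omega\boldsymbol h_n=\E\sum_{ij}\omega_{ij}|v_i||v_j|\,\hat y_i\cdot\hat y_j+\E\,\boldsymbol h_n^\perp\cdot\Omega\boldsymbol h_n^\perp.
\]

It remains to show that $r_i(v)$ concentrates. Decompose $v_n^2-\E v_n^2=\sum_{m<n}\phi_m$ into martingale increments. Each has conditional variance at most one. By Mehler's formula, the conditional covariance of $\phi_m$ at spins $j$ and $j'$ is at most $|\hat y_j\cdot\hat y_{j'}|$, with the vectors of stage $m$. Equation (\ref{s:B}) then gives
\[
\sum_i\E\big(r_i(v)^2-\E v_n^2\big)^2=\sum_{m<n}\E|S\boldsymbol\phi_m|^2\le K\epsilon_2N.
\]
From $|\sqrt p-\sqrt q|\le|p-q|^{1/2}$ and Jensen's inequality,
\[
\E\sum_i|v_i|r_i(v)\ge N\,\E|v_n|(\E v_n^2)^{1/2}-N(K\epsilon_2)^{1/4}.
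\]
Inserting this into eq.~(\ref{s:A}) and summing over $n$ proves the lemma. $\square$

\textbf{Lemma 2.} \emph{For each $\epsilon>0$ there are $K$ and $F$ with $P(F)\ge P_*-\epsilon$ and $\mathcal R(F)\le\epsilon$. With $P_0$ in place of $P_*$, one can take $F=\sgn(g^1+\dots+g^K)$.}

\emph{Proof.} Let $B$ be a Brownian motion, and let $\zeta$ be an adapted process such that $M=\int_0^q\zeta_t\dd B_t$ satisfies $|M|\le1$ and $\E M^2=\int_0^q\E\zeta_t^2\dd t$. Divide $[0,q]$ into $K=2^j$ equal intervals. Let $g^n$ be the normalized increments of $B$, and put $F=\E[M\mid g^1,\dots,g^K]$.

By the It\^o isometry, the step process $\zeta^K$ equal to $(K/q)^{1/2}v_n$ on interval $n$ is an orthogonal projection of $\zeta$ in $L^2(\dd t\otimes\mathbb P)$. The projection is onto the step processes that depend only on earlier increments. These spaces increase with $j$, and their union is dense among adapted processes, so $\zeta^K\to\zeta$ in $L^2$. Consequently,
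\[
P(F)\to\int_0^q\E|\zeta_t|\,(\E\zeta_t^2)^{1/2}\dd t,\qquad\mathcal R(F)\le\E M^2-\int_0^q\E(\zeta_t^K)^2\dd t\to0.
\]

For $M=\sgn B_1$, we have $\zeta_t=\sqrt{2/(\pi(1-t))}\exp[-B_t^2/(2(1-t))]$. Then $\E\zeta_t=\sqrt{2/\pi}$ and $\E\zeta_t^2=\frac2\pi(1-t^2)^{-1/2}$, which gives eq.~(\ref{eq:P0}).

For $P_*$ we use two known results. First, at every inverse temperature $\gamma>1$, the support of the SK Parisi measure $\mu$ is an interval $[0,q]$ \cite{Lopatto}. Second, let $\Phi(t,y)$ solve the Parisi equation, and let $\dd Y=\gamma^2\mu([0,t])\Phi_y\dd t+\gamma\dd B$ with $Y_0=0$. Under this support property, Sec.~3 of Ref.~\cite{Montanari} shows that $\zeta_t=\gamma\Phi_{yy}(t,Y_t)$ satisfies
\[
\int_0^q\zeta_t\dd B_t=\Phi_y(q,Y_q)\in[-1,1],\qquad\E\zeta_t^2=1\ \ (t\le q),\qquad\liminf_{\gamma\to\infty}\int_0^q\E\zeta_t\dd t\ge P_*.
\]
Taking $\gamma$ and then $K$ large completes the proof. $\square$

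\subsection{Trial correlations for tree-like couplings}

We define $\mathcal T_S$ by the Fock representation of planar pairings \cite{Shlyakhtenko}. Take orthonormal vectors $|i_0i_1\dots i_\ell\rangle$, $\ell\ge0$, on which a diagonal matrix $D$ acts as multiplication by $D_{i_0i_0}$. Define
\[
A^\dagger|i_0\dots i_\ell\rangle=\sum_j\sqrt{S_{ji_0}}\,|ji_0\dots i_\ell\rangle.
\]
Its adjoint satisfies $A|i\rangle=0$ and $ADA^\dagger=\diag(\sum_jS_{ij}D_{jj})$. With $\hat\Omega=A+A^\dagger$,
\begin{equation}
\mathcal T_S(D_1,\dots,D_n)=\sum_i\langle i|D_1\hat\Omega\cdots D_n\hat\Omega|i\rangle.\label{s:T}
\end{equation}
As in Ref.~\cite{TPM}, we use the coefficients $\alpha_\ell=\sqrt{2/(k+1)}\sin\frac{(\ell+1)\pi}{k+1}$ for $0\le\ell\le k-1$. They are positive and satisfy $\sum_\ell\alpha_\ell^2=1$ and $\sum_\ell\alpha_\ell\alpha_{\ell+1}=c$.

\textbf{Lemma 3.} \emph{There are $\Lambda$ and $C'$, depending only on $k,L,\nu$, with the following property. If $\Omega$ is $(k,\eta)$-tree-like with $\eta\le1$ and $\|\Omega\|\le L$, then for every $w\in[\nu,1]^N$ there is $X\succeq0$ with $X_{ii}=w_i^2$, $\|X\|\le\Lambda$, and}
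\[
\Tr(\Omega X)\ge2c\sum_iw_ir_i(w)-C'\sqrt\eta\,N.
\]

\emph{Proof.} Implied constants depend on $k,L,\nu$. Write $r_i=r_i(w)\in[\nu,1]$, $D_w=\diag(w_i)$, and $D_r=\diag(r_i)$. Define
\[
M=D_r^{-1}\Omega D_w,\qquad B=\diag\Big(\frac{w_i}{r_i}\sum_jS_{ij}\frac{w_j}{r_j}\Big),\qquad Z_{\ell+1}=MZ_\ell-BZ_{\ell-1},
\]
with $Z_{-1}=0$ and $Z_0=I$. The matrix $Z_\ell$ is the sum of all ordered products of factors $M$, of length one, and $-B$, of length two, with total length $\ell$. Hence also $Z_{\ell+1}^\top=M^\top Z_\ell^\top-BZ_{\ell-1}^\top$.

Replace $\Omega$ by $\hat\Omega$. Then $M^\top$ becomes $Q+Q'$, with $Q=D_wA^\dagger D_r^{-1}$ and $Q'=D_wAD_r^{-1}$. The formula for $ADA^\dagger$ gives $Q^\dagger Q=I$ and $Q'Q=B$, and $Q'|i\rangle=0$. By induction, $Z_\ell^\top|i\rangle=Q^\ell|i\rangle$. This is a unit vector made of strings of length $\ell+1$, so these vectors are orthonormal for different $\ell$.

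Returning to $\Omega$ and applying eq.~(\ref{eq:tree}) to each product, we find, for every diagonal $D$ with entries of size $O(1)$,
\begin{equation}
\Tr(DZ_\ell Z_{\ell'}^\top)=\delta_{\ell\ell'}\Tr D+O(\eta N)\qquad(\ell+\ell'\le2k-1).\label{s:orth}
\end{equation}

Let $Z=\sum_{\ell<k}\alpha_\ell Z_\ell$, and let $p_i$ be the rows of $D_wZ$. Choosing the signs in $D$ in eq.~(\ref{s:orth}) gives $\sum_i\big||p_i|^2-w_i^2\big|=O(\eta N)$. Next, $\Omega D_wZ_\ell=D_r(Z_{\ell+1}+BZ_{\ell-1})$. For $\ell\le\ell'\le k-1$, eq.~(\ref{s:orth}) therefore gives
\[
\Tr(Z_{\ell'}^\top D_w\Omega D_wZ_\ell)=\delta_{\ell',\ell+1}\sum_iw_ir_i+O(\eta N).
\]
The left side is symmetric in $\ell$ and $\ell'$. Hence $\sum_{ij}\omega_{ij}p_i\cdot p_j=2c\sum_iw_ir_i+O(\eta N)$.

Finally, let $p_i'$ be $p_i$ shortened to length $w_i$ if it is longer, so that $\|p-p'\|^2=O(\eta N)$. Set $X_{ij}=p_i'\cdot p_j'+\delta_{ij}(w_i^2-|p_i'|^2)$. Then $X\succeq0$ and $\|X\|\le\|Z\|^2+1=O(1)$. Since $\omega_{ii}=0$, eq.~(\ref{s:pert}) gives the stated bound. $\square$

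\emph{Signed regular graphs.} Let $\omega_{ij}=\pm d^{-1/2}$ on the edges of a $d$-regular graph of girth at least $2k$, and let $S_{ij}=\omega_{ij}^2$. A closed walk of length at most $2k-1$ stays within a tree, so its signs cancel. Such walks are exactly the terms of eq.~(\ref{s:T}) in which no creation step selects the parent vertex. The other terms have total weight $O_k(N/d)$. Thus $\Omega$ is $(k,O_k(1/d))$-tree-like.

\emph{SK matrices.} Take $S_{ij}=1/N$. The expression inside the absolute value in eq.~(\ref{eq:tree}) is linear in each $D_m$, so it suffices to check the $2^{nN}$ choices with entries $\pm1$. Fix one choice, and let $f(\Omega)$ be the trace. Wigner's moment calculation gives $\E f=\mathcal T_S+O_k(1)$. Indeed, the walks that traverse a tree twice give $\mathcal T_S$ up to coinciding labels, and every other nonzero term involves at most $n/2$ distinct indices.

The convex set $\{\|\Omega\|\le3\}$ has probability $1-e^{-\Theta(N)}$ or more \cite{AGZ}. On this set, $f$ is $O_k(1)$-Lipschitz in the variables $\sqrt N\omega_{ij}$. Its second derivative along a matrix $E$ is $O_k(\Tr E^2)$. Hence $f+C_k\Tr\Omega^2$ is convex and $O_k(1)$-Lipschitz there for a suitable $C_k$, and the added term is constant for random signs.

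Extend $f$ to a Lipschitz function on the whole space in the Gaussian case, and $f+C_k\Tr\Omega^2$ to a convex Lipschitz function in the case of signs. This changes the mean by $o(1)$. Gaussian concentration and Talagrand's inequality for convex functions \cite{AGZ}, respectively, bound the probability that the extension deviates by $\eta N/2$ by $O(e^{-c_k\eta^2N^2})$, with $c_k>0$. This survives the union bound over $2^{nN}$ choices. With probability tending to one, $\Omega$ is therefore $(k,\eta)$-tree-like and $\|\Omega\|\le3$.

\subsection{Choice of parameter values (proof of Theorem 2 and the Corollary)}

Condition on the stages before a given one, and let $w_i=\sqrt{a_i}=\max(|v_i|,\nu)$. Take $\Lambda$ from Lemma 3, the parameters of Theorem 1, and $R\ge32L^2\delta^{-6}$. Define
\[
y_i=R^{-1/2}(x_i^{(1)},\dots,x_i^{(R)}),\qquad\hat y_i=y_i/|y_i|,\qquad\tilde y_i=w_i\hat y_i,
\]
with $\hat y_i$ arbitrary if $y_i=0$. Then $\E\,y_i\cdot y_j=\Gamma_{ij}$, and the standard deviation of $y_i\cdot y_j$ is at most $(\langle x_i^4\rangle\langle x_j^4\rangle)^{1/4}/\sqrt R$. By eq.~(\ref{eq:amp}), $\sum_i\langle x_i^4\rangle^{1/2}/\sqrt R\le\delta^2N$ and $\sum_i|\Gamma_{ii}-a_i|\le\delta^2N$. Hence
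\[
\E\|\tilde y-y\|^2\le\sum_i\E\big||y_i|^2-a_i\big|\le2\delta^2N,\qquad\E\big[\|\tilde y-y\|(\|\tilde y\|+\|y\|)\big]\le4\delta N.
\]

Theorem 1 and Lemma 3 give
\[
\E\sum_{ij}\omega_{ij}y_i\cdot y_j\ge2c\sum_i|v_i|r_i(v)-(7\delta+C'\sqrt\eta)N.
\]
We apply eq.~(\ref{s:pert}) twice, passing from $y_i$ to $w_i\hat y_i$ and then to $|v_i|\hat y_i$. This proves eq.~(\ref{s:A}) with
\[
\epsilon_1=7\delta+C'\sqrt\eta+4L\delta+2L\nu.
\]

The matrix $S^2$ has entries in $[0,\eta]$, unit row sums, and norm one. We have
\[
\nu^2|\hat y_i\cdot\hat y_j|\le|\tilde y_i\cdot\tilde y_j|\le|y_i\cdot y_j|+|\tilde y_i-y_i||\tilde y_j|+|y_i||\tilde y_j-y_j|.
\]
After summation against $S^2$, the last two terms contribute at most $4\delta N$ in expectation. The fluctuations of $y_i\cdot y_j$ contribute at most $\delta^2N$. By the Cauchy-Schwarz inequality, $\sum_{ij}(S^2)_{ij}|\Gamma_{ij}|\le\sqrt\eta\,\|\Gamma\|N$. Thus eq.~(\ref{s:B}) holds with
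\[
\epsilon_2=\nu^{-2}(5\delta+\sqrt\eta\sup\|\Gamma\|),
\]
where the supremum over targets is bounded by Theorem 1.

The last term of eq.~(\ref{s:read}) is at least $-L\mathcal R(F)/2$. We now fix the parameters in the following order:
\begin{enumerate}
\item $K$ and $F$, by Lemma 2, with $P(F)\ge P_*-\epsilon/4$ and $L\mathcal R(F)\le\epsilon/2$;
\item $\nu$ small in terms of $K,L,\epsilon$, which fixes $\Lambda$ and $C'$;
\item $\delta$ small in terms of these quantities, then $\tau=\tau_0(L,\Lambda,\delta)$ and $R$, which fixes the bound on $\|\Gamma\|$;
\item $\eta$ small in terms of all the above.
\end{enumerate}
In this way $K\epsilon_1/2+K(K\epsilon_2)^{1/4}\le\epsilon/2$, and no choice involves $N$. Lemma 1 gives eq.~(\ref{eq:main}). $\square$

For the Corollary, let $\epsilon'>0$. Take $L=3$, and $k$ so large that $P_*(1-c)\le\epsilon'$. With probability tending to one, $\Omega$ satisfies the hypotheses of Theorem 2 at accuracy $\epsilon'$, and $|\min\mathcal H/N+P_*|\le\epsilon'$ \cite{Parisi}. For such $\Omega$, the nonnegative variable $(\mathcal H(\boldsymbol\sigma)-\min\mathcal H)/N$ has mean at most $3\epsilon'$. Markov's inequality, with $\epsilon'$ a small multiple of $\epsilon^2$, finishes the proof. $\square$

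\subsection{MAX-CUT on regular graphs of given girth (proof of Theorem 3)}

Let $S$ be the adjacency matrix divided by $d$, and let $\Omega=-\sqrt d\,S$. The cut fraction of $\boldsymbol\sigma$ is
\[
\frac12-\frac{\boldsymbol\sigma^\top S\boldsymbol\sigma}{2N}=\frac12-\frac{\mathcal H(\boldsymbol\sigma)}{N\sqrt d}.
\]
For $0\le\ell\le k-1$, let $\chi_i^\ell\in\mathbb R^N$ be the normalized indicator of the vertices at distance $\ell$ from $i$, and let $f_i^\ell=\sum_jS_{ij}\chi_j^\ell$. Fix a small $\theta>0$. The algorithm distinguishes two cases.

\emph{Case 1: $\|f^\ell\|^2\le\theta N$ for every $\ell$.} We run the $K$ stages with the following vectors $\hat y_i\in\mathbb R^N$. Put $w_i=\max(|v_i|,\nu)$. Consider the non-backtracking walk from $i$ that chooses among the allowed neighbors $j$ with probabilities proportional to $w_j^2$. By the girth condition, after $\ell\le k-1$ steps it is at distance $\ell$ from $i$, and its endpoint determines its path. For a vertex $m$ at distance $\ell\le k-1$, let $\pi_i(m)$ be the probability that the walk is at $m$ after $\ell$ steps. Set
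\[
\hat y_i(m)=(-1)^\ell\alpha_\ell\sqrt{\pi_i(m)},
\]
and set all other entries to zero. This is a unit vector, and it is a weighted version of the vector of Ref.~\cite{TPM}.

Let $ij$ be an edge, and note that $\pi_i(j)=w_j^2/(d\,r_i(w)^2)\le1/(d\nu^2)$. There is no cycle of length at most $2k-1$. So if $m$ is within distance $k-1$ of both $i$ and $j$, its path to one of them passes through the other. Suppose that the path from $i$ passes through $j$, and that $m$ is at distance $\ell$ from $j$. For $\ell\ge1$,
\[
\pi_i(m)=\frac{\pi_i(j)\,\pi_j(m)}{1-\pi_j(i)},
\]
and the values $\pi_j(m)$ over all such $m$ sum to $1-\pi_j(i)$. Thus the sum of $\sqrt{\pi_i(m)\pi_j(m)}$ over these $m$ is $\sqrt{\pi_i(j)(1-\pi_j(i))}$. For $\ell=0$ it is $\sqrt{\pi_i(j)}$. Adding the terms with $i$ and $j$ exchanged gives
\begin{equation}
c\Big(1-\frac1{d\nu^2}\Big)\Big(\sqrt{\pi_i(j)}+\sqrt{\pi_j(i)}\Big)\le-\hat y_i\cdot\hat y_j\le\frac2{\nu\sqrt d}.\label{s:edge}
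\end{equation}

Since $w_j\ge|v_j|$, the lower bound in eq.~(\ref{s:edge}) implies
\[
\sum_{ij}\omega_{ij}|v_i||v_j|\,\hat y_i\cdot\hat y_j\ge2c\Big(1-\frac1{d\nu^2}\Big)\sum_i|v_i|\frac{r_i(v)^2}{r_i(w)}.
\]
Moreover, $r_i(w)\le r_i(v)+\nu$, so $r_i(v)^2/r_i(w)\ge r_i(v)-\nu$. Hence eq.~(\ref{s:A}) holds with $\epsilon_1=2\nu+2/(d\nu^2)$.

Each step of the walk has probability at most $\nu^{-2}$ times its value for the uniform walk. Therefore $|\hat y_i(m)|\le\nu^{-k}\sum_\ell\chi_i^\ell(m)$, and
\[
\sum_{ij}(S^2)_{ij}|\hat y_i\cdot\hat y_j|\le\nu^{-2k}\Big\|\sum_\ell f^\ell\Big\|^2\le k^2\nu^{-2k}\theta N.
\]
This is eq.~(\ref{s:B}) with $\epsilon_2=k^2\nu^{-2k}\theta$.

By Mehler's formula and eq.~(\ref{s:edge}), the conditional covariance of $h_n^\perp$ across an edge is at most $4/(d\nu^2)$ in absolute value. The last term of eq.~(\ref{s:read}) is thus at least $-2K/(\nu^2\sqrt d)$. We choose $F$ by Lemma 2, then $\nu$ small, then $\theta$ small, and then $d$ large. Lemma 1 gives eq.~(\ref{eq:cut}).

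\emph{Case 2: $\|f^\ell\|^2>\theta N$ for some $\ell$.} Here the graph has a much larger cut. Adjacent vertices satisfy $\chi_i^\ell\cdot\chi_j^\ell=0$, since otherwise there would be an odd cycle of length at most $2k-1$. The vectors $p_i=(\chi_i^\ell-f_i^\ell)/2$ have length at most one. As $\|S\|=1$,
\[
\sum_{ij}S_{ij}p_i\cdot p_j=\frac14\Big(-2\|f^\ell\|^2+\sum_{ij}S_{ij}f_i^\ell\cdot f_j^\ell\Big)\le-\frac{\theta N}4.
\]

We round as in Ref.~\cite{CW}. Choose $M=M(\theta)$ such that $\E(|g|-M)_+^2\le(\theta/16)^2$ for a standard normal $g$. With $G$ a standard normal vector, let $z_i$ be $p_i\cdot G$ clipped to $[-M,M]$. Equation (\ref{s:pert}) gives $\E z^\top Sz\le-\theta N/8$. Drawing the $\sigma_i$ independently with means $z_i/M$ yields an expected cut fraction of at least $\frac12+\theta/(16M^2)$. This exceeds eq.~(\ref{eq:cut}) once $d$ is large, because $\theta$ depends only on $k$ and $\epsilon$.

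In both cases, the vectors are computed by breadth-first search from each vertex. The number of stages is constant, so the running time is polynomial in $N$. $\square$

\end{document}
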